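\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\B{\mathbb B}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\scrD{\mathscr D}
\def\scrE{\mathscr E}
\def\scrL{\mathscr L}
\def\Xtr{X_{\rm tr}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title[The PME near Conical Singularities: A Short Proof]{The Porous Medium Equation near Conical Singularities: A Short Proof of a Theorem of Roidos and Schrohe}
\author{Claude}
\date{Autonomous unpublished manuscript}

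\begin{abstract}
Roidos and Schrohe solved the porous medium equation on a manifold with conical singularities in spaces that record the asymptotics of the solution at the tips. We give a short proof of their theorem that uses no cone pseudodifferential calculus, $H^\infty$-calculus or $\mathcal R$-boundedness. Every admissible weighted space scales like an unweighted Lebesgue space, and there the linearized equation is governed by a symmetric sub-Markovian semigroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

We consider the porous medium equation (PME) $\partial_tu-\Delta(u^m)=F(t,u)$, $m>0$, on a manifold with conical singularities. For positive $u$ it can be rewritten in terms of $v=u^m$ as
\begin{equation}\label{PME}
\partial_tv-mv^{(m-1)/m}\Delta v=G(t,v),\qquad v(0)=v_0.
\end{equation}
Roidos and Schrohe \cite[Theorem 1.4]{RS5} solved \eqref{PME} for short times in weighted Sobolev spaces enlarged by finitely many functions, which describe the solution near the tips. The purpose of this note is to give a simpler proof of their theorem.

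The main task is to prove maximal regularity for $-a\Delta$, where $a=mv_0^{(m-1)/m}$. We start from two observations.
\begin{itemize}
\item The operator $a\Delta$ generates a sub-Markovian semigroup that is symmetric for the measure $a^{-1}dV$. By a classical theorem of Lamberton it has maximal regularity in every unweighted space $L^r$, $1<r<\infty$. There is no need to freeze $a$ at the tips.
\item Each of the weighted spaces in the theorem scales at the tips like one of these $L^r$.
\end{itemize}
The weighted space then differs from $L^r$ in only two respects. One is local regularity, which the heat equation on Euclidean space takes care of. The other is the exponent with which the dyadic scales are summed, and this is corrected by Schur's test.

We first fix the setting. The results are stated in Section \ref{results}.

\subsection{Manifolds with conical singularities}
Let $\B$ be a compact manifold with boundary, of dimension $d=n+1\ge2$, and let $x\ge0$ be a boundary defining function. The interior $\Int\B$ carries a Riemannian metric $g$ with
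\[
g=dx^2+x^2h(x)
\]
in a collar of $\partial\B$. Here $h(x)$ is a family of metrics on $\partial\B$, smooth up to $x=0$, and $\partial\B$ may be disconnected. We write $dV$ and $\Delta$ for the measure and the Laplacian of $g$. By $\omega=\omega(x)$ we denote a smooth function supported in the collar and equal to $1$ near $\partial\B$.

\subsection{The Laplacian and the Mellin Sobolev spaces}
The metric $\hat g=x^{-2}g$ turns each tip into an asymptotically cylindrical end. The Mellin Sobolev spaces are
\[
\cH^{s,\gamma}_p(\B)=x^{\gamma-d/2}H^s_p(\Int\B,\hat g),\qquad s,\gamma\in\R,\quad 1<p<\infty,
\]
where $H^s_p$ denotes the Bessel potential space. It is convenient to label them by the order of vanishing at $x=0$. For fixed $p$ we therefore put
\[
Y^\sigma_\beta=\cH_p^{\sigma,\beta+d/2}(\B)=x^\beta H^\sigma_p(\Int\B,\hat g).
\]
We also use the H\"older spaces $C^\alpha_b$ of $(\Int\B,\hat g)$, $\alpha\notin\N$. The standard properties of these spaces are listed in Section \ref{spaces}.

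The Laplacian maps $Y^{\sigma+2}_\beta$ to $Y^\sigma_{\beta-2}$. In the collar,
\begin{equation}\label{D0}
x^2\Delta=D_0+xD_1,\qquad D_0=(x\partial_x)^2+(n-1)x\partial_x+\Delta_{h(0)},
\end{equation}
where $D_1$ is of second order in $x\partial_x$ and the derivatives along $\partial\B$, with coefficients smooth up to $x=0$. Let $0=\lambda_0>\lambda_1>\ldots$ be the distinct eigenvalues of $\Delta_{h(0)}$, let $E_j$ be the eigenspaces, and define $\mu_j\ge0$ by $\mu_j(\mu_j+n-1)=-\lambda_j$. The $E_j$-valued solutions of $D_0w=0$ are spanned by $x^{\mu_j}e$ and $x^{1-n-\mu_j}e$, $e\in E_j$. For $n=1$ and $j=0$, the second function is to be replaced by $e\ln x$. We call $\mu_j$ and $1-n-\mu_j$ the \emph{indicial roots}. In \cite{RS5} they are denoted by $-q_j^-$ and $-q_j^+$.

\subsection{The closed extension}
Let $k$ be the largest index with $\mu_k<2$, and fix $\gamma$ such that
\begin{equation}\label{gamma}
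\mu_k<\delta<2,\qquad\text{where }\delta=\gamma+2-\frac d2 .
\end{equation}
For $e\in E_0$ let $\varphi_e=\omega e$. For $e\in E_j$, $1\le j\le k$, let
\begin{equation}\label{phi}
\varphi_e=\omega\,\big(x^{\mu_j}e+x^{\mu_j+1}(e'+e''\ln x)\big),
\end{equation}
where $e',e''\in C^\infty(\partial\B)$ depend linearly on $e$ and are chosen so that $\Delta\varphi_e\in Y^\sigma_{\delta-2}$ for all $\sigma$; see Section \ref{asymp}. Any such choice will do. The spaces $\{\varphi_e:e\in E_j\}$ are the asymptotics spaces $\underline\scrE_0$ and $\scrE_{q_j^-}$ of \cite{RS5}. We denote their sum by $\scrE$ and set
\[
X_0=\cH^{s,\gamma}_p(\B)=Y^s_{\delta-2},\qquad
X_1=\cH^{s+2,\gamma+2}_p(\B)\oplus\scrE=Y^{s+2}_\delta\oplus\scrE .
\]
Then $\underline\Delta$ is the Laplacian in $X_0$ with domain $\scrD(\underline\Delta)=X_1$. The initial values will be taken from the real interpolation space $\Xtr=(X_0,X_1)_{1-1/q,q}$.

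\subsection{Previous work}
Short time existence with the constants as the only asymptotic terms was obtained in \cite{RS2}, and long time existence in \cite{RS3}. The domain $X_1$ is treated in \cite{RS5}; see also the survey \cite{S25}. There, a bounded $H^\infty$-calculus for $c-\underline\Delta$ is derived from the theory of Schrohe and Seiler \cite{SS1,SS2}, which rests on a parameter-dependent cone calculus. This involves the maximal domain, the model cone operator and its adjoint, and case distinctions according to the signs of $\gamma$ and $s$. The coefficient $a$ is then brought in by the $\mathcal R$-sectorial perturbation argument of \cite[Theorem 6.1]{RS2}. Finally, Weis' theorem \cite{W} gives maximal regularity, and spectral invariance controls the nonlinearity. None of these results is used below. On the other hand, our method does not produce the $H^\infty$-calculus, which is an intermediate step in \cite{RS5} and not part of the existence theorem.

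We borrow several ideas. From \cite{RS2,RS5} we keep the use of the Cl\'ement--Li theorem and the idea of studying $\Xtr$ by applying $\Delta$ to it. The iteration in Proposition \ref{elliptic} is that of Kondrat'ev \cite{Ko}. Summing local estimates with the help of two neighboring weights is a technique of Maz'ya and Plamenevski\u\i\ \cite{MP} for elliptic problems. Rescaled interior estimates are a standard tool for weighted parabolic problems, see e.g.\ \cite{KLS}. The Markov property of the conic Laplacian was exploited by Roidos and Shao \cite{RSh} for the fractional PME. Closest in spirit is the work of Cioica-Licht, Lorist and Werner \cite{CLW}, who pass from $L^2$ to weighted $L^p$-spaces for the Dirichlet Laplacian on Euclidean cones by means of heat kernel bounds. We need no kernel bounds.

\subsection{Main results}\label{results}
The following is the theorem of Roidos and Schrohe. The symbol $C^{1-}$ stands for local Lipschitz continuity.

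\begin{theorem}\label{main}
Let $\gamma$ satisfy \eqref{gamma}, and let $1<p,q<\infty$ and $s\in\R$ satisfy
\begin{equation}\label{pqs}
\frac dp+\frac2q<1,\qquad \frac2q<\delta,\qquad s>-1+\frac dp+\frac2q .
\end{equation}
Let $v_0\in\Xtr$ be strictly positive on $\B$, let $U$ be an open neighborhood of $v_0$ in $\Xtr$, and let $G\in C^{1-,1-}([0,T_0]\times U,X_0)$ for some $T_0>0$. Then there is a $T\in(0,T_0]$ such that \eqref{PME} has a unique solution
\[
v\in W^{1,q}(0,T;\cH^{s,\gamma}_p(\B))\cap L^q(0,T;\scrD(\underline\Delta)).
\]
\end{theorem}

In \cite{RS5} it is assumed in addition that $4/q<\delta$, that $k\ge1$, and that $\delta-2$ is not an indicial root. We do not need these conditions. The theorem is a consequence of the next two statements.

\begin{theorem}\label{linear}
Assume \eqref{gamma}, $2\le p<\infty$, $s>-1+d/p$ and $\alpha>\max\{1,s\}$. Let $a\in C^\alpha_b$ be real-valued with $\inf a>0$. Then $A=a(1-\underline\Delta)$ has maximal $L^q$-regularity in $X_0$ for all $1<q<\infty$.
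\end{theorem}

Note that $a$ is not required to have a limit at the tips.

\begin{lemma}\label{trace}
Assume \eqref{gamma} and \eqref{pqs}. For all sufficiently small $\varepsilon>0$,
\[
\Xtr\hookrightarrow \cH_p^{s+2-2/q-\varepsilon,\gamma+2-2/q-\varepsilon}(\B)+\scrE .
\]
In particular, $\Xtr\hookrightarrow C(\B)\cap C^\alpha_b$ for some $\alpha>\max\{1,s\}$.
\end{lemma}

The asymptotics of $v$ and of $u=v^{1/m}$ can now be read off.

\begin{corollary}\label{cor}
Let $v$ be the solution in Theorem \ref{main}, and let $\beta=\delta-2/q-\varepsilon$ with small $\varepsilon>0$. There are functions $e_j\in C([0,T];E_j)$ such that
\[
v-\sum_{\mu_j<\beta}\varphi_{e_j}\in C\big([0,T];Y_\beta^{s+2-2/q-\varepsilon}\big).
\]
If $N\mu_1\ge\beta$, then, uniformly in $t$ as $x\to0$,
\[
v^{1/m}=\sum_{l=0}^{N-1}\binom{1/m}{l}e_0^{1/m-l}\Big(\sum_{0<\mu_j<\beta}\varphi_{e_j}\Big)^l+O(x^\beta).
\]
\end{corollary}

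A Banach algebra version of the last statement is given in \cite[Theorem 1.8]{RS5}. It plays no role for Theorem \ref{main}, and we do not reprove it.

\section{Proofs}

We use the charts, the cut-off functions $\chi_i,\psi_i$, the radii $\rho_i$ and the properties (S1)--(S4) from Section \ref{spaces}. A prime on a time-dependent function denotes $\partial_t$.

\subsection{Outline of the proof of the main theorem}
The nonlinear step is the following result of Cl\'ement and Li \cite[Theorem 2.1]{CL}.

\begin{theorem}\label{CL}
Let $X_1\hookrightarrow X_0$ be densely embedded Banach spaces, $1<q<\infty$, and $U$ an open neighborhood of $v_0$ in $(X_0,X_1)_{1-1/q,q}$. Suppose that $A\in C^{1-}(U,\scrL(X_1,X_0))$, that $f\in C^{1-,1-}([0,T_0]\times U,X_0)$, and that $A(v_0)$ has maximal $L^q$-regularity. Then, for some $T\in(0,T_0]$, the problem
\[
v'+A(v)v=f(t,v),\qquad v(0)=v_0,
\]
has a unique solution in $W^{1,q}(0,T;X_0)\cap L^q(0,T;X_1)$. It is continuous on $[0,T]$ with values in $U$.
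\end{theorem}

In Section \ref{ell} we show that $\underline\Delta$ is the realization of the Laplacian singled out by finite energy. This gives Lemma \ref{trace} at once, and it allows us to use the sub-Markovian semigroup in the proof of Theorem \ref{linear} in Section \ref{mr}. Theorem \ref{CL} is applied in Section \ref{nonlin}. Apart from Theorem \ref{CL} and standard facts on function spaces, interior regularity and semigroups, we rely on the three classical theorems stated in Section \ref{classical}.

\subsection{Invertibility of $1-\underline\Delta$}\label{ell}
Let $V$ be the completion of $C_c^\infty(\Int\B)$ in the norm given by
\[
\|u\|_V^2=\int_\B\big(|\nabla u|^2+|u|^2\big)\,dV .
\]
Its dual $V'$ is a space of distributions on $\Int\B$, and $1-\Delta:V\to V'$ is an isomorphism by the Riesz representation theorem.

\begin{proposition}\label{elliptic}
Let $p\ge2$, $\sigma>-1$ and $0<\beta\le\delta$, where $\beta$ is not an indicial root. Then $Y^{\sigma+2}_\beta+\scrE\hookrightarrow V$, $Y^\sigma_{\beta-2}\hookrightarrow V'$, and
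\[
1-\Delta:Y^{\sigma+2}_\beta+\scrE\to Y^\sigma_{\beta-2}
\]
is an isomorphism.
\end{proposition}

\begin{proof}
Hardy's inequality in the variable $x$ gives $\|x^{\varepsilon-1}u\|_{L^2(dV)}\le C_\varepsilon\|u\|_V$ for $\varepsilon>0$. Hence
\[
\cH^{1,1}_2(\B)\hookrightarrow V\hookrightarrow\cH_2^{1,1-\varepsilon}(\B),
\quad\text{and by duality}\quad \cH_2^{-1,\varepsilon-1}(\B)\hookrightarrow V'.
\]
Since $d\ge2$, (S4) shows that $Y^{\sigma+2}_b\hookrightarrow V$ and $Y^\sigma_{b-2}\hookrightarrow V'$ for every $b>0$. In particular, $\varphi_e\in V$ for $e\in E_j$, $j\ge1$. For $e\in E_0$, the functions $x^\varepsilon\omega e\in V$ converge to $\omega e$ in the norm of $V$ as $\varepsilon\to0$, because $\varepsilon^2\int_0^1x^{2\varepsilon-2+n}dx\le\varepsilon/2$. This proves the embeddings.

The operator is thus injective, and it is clearly bounded. Given $f\in Y^\sigma_{\beta-2}$, let $u\in V$ solve $(1-\Delta)u=f$. It remains to show that $u\in Y^{\sigma+2}_\beta+\scrE$.

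We know that $u\in x^{b_0}L^2(\Int\B,\hat g)$ for $b_0=(1-n)/2-\varepsilon$. Take $\varepsilon$ so small that the $\mu_j$ are the only indicial roots $\ge b_0$. The operator $x^2(1-\Delta)$ is uniformly elliptic for $\hat g$, so interior regularity gives, uniformly in $i$,
\[
\|\chi_iu\|_{H^{\sigma+2}_p}\lesssim\|\psi_ix^2f\|_{H^\sigma_p}+\|\psi_iu\|_{L^2}.
\]
By (S1) and $\ell^2\subseteq\ell^p$ we obtain $u\in Y^{\sigma+2}_{b_0}$.

Now let $b_0\le b<b'\le\min\{b+1,\beta\}$, where $b$ and $b'$ are not indicial roots. We claim that $u\in Y^{\sigma+2}_b+\scrE$ implies $u\in Y^{\sigma+2}_{b'}+\scrE$. Finitely many such steps complete the proof.

Write $u=w+\varphi$ with $w\in Y_b^{\sigma+2}$ and $\varphi\in\scrE$. Then $x^2\Delta w=x^2(u-f-\Delta\varphi)\in Y^\sigma_{b'}$, and so $D_0(\omega w)\in Y^\sigma_{b'}$ by \eqref{D0}. Regard $\omega w$ as a function on the cylinder $Z=\R_+\times\partial\B$. Theorem \ref{cylinder} provides $\tilde w\in x^{b'}H^{\sigma+2}_p(Z)$ with $D_0(\omega w-\tilde w)=0$. Expand $\omega w-\tilde w$ in eigenfunctions of $\Delta_{h(0)}$. As this function lies in $x^bL^p(Z)+x^{b'}L^p(Z)$, only the indicial roots in $(b,b')$ can contribute. Therefore
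\[
\omega w=\tilde w+\sum_{b<\mu_j<b'}x^{\mu_j}e_j+e\ln x,\qquad e_j\in E_j,\quad e\in E_0,
\]
where $e=0$ unless $n=1$ and $b<0<b'$. In the sum, $j\le k$ and $\mu_j+1>b'$, so that $\omega x^{\mu_j}e_j-\varphi_{e_j}\in Y^{\sigma+2}_{b'}$. Thus $u-\omega e\ln x\in Y^{\sigma+2}_{b'}+\scrE$. If $e\ne0$, then $b'>0$ and hence $\omega e\ln x\in V$. This is impossible, since $\omega e\ln x$ has infinite energy for $n=1$. So $e=0$, and the claim follows.
\end{proof}

In particular, $X_1=\{u\in V:(1-\Delta)u\in X_0\}$, whatever choices were made in \eqref{phi}.

\subsection{Proof of Lemma \ref{trace}}
Put $\vartheta=1/q+\varepsilon/2$, $\sigma=s-2\vartheta$ and $\beta=\delta-2\vartheta$. By \eqref{pqs}, Proposition \ref{elliptic} applies if $\varepsilon>0$ is small. Together with (S3) it gives, for $v\in X_1$,
\begin{align*}
\|v\|_{Y^{\sigma+2}_\beta+\scrE}\lesssim\|(1-\Delta)v\|_{Y^\sigma_{\beta-2}}
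&\lesssim\|(1-\Delta)v\|_{Y^{s-2}_{\delta-4}}^\vartheta\|(1-\Delta)v\|_{Y^s_{\delta-2}}^{1-\vartheta}\\
&\lesssim\|v\|_{X_0}^\vartheta\|v\|_{X_1}^{1-\vartheta}.
\end{align*}
Hence $\Xtr\hookrightarrow(X_0,X_1)_{1-\vartheta,1}\hookrightarrow Y^{\sigma+2}_\beta+\scrE$; see \cite[Sections 3.4 and 3.5]{BL}. For small $\varepsilon$, \eqref{pqs} also yields $\sigma+2-d/p>\max\{1,s\}$. Since $\beta>0$ and $\scrE\subseteq C(\B)\cap C^\alpha_b$, the second assertion follows from (S2). \hfill$\Box$

\subsection{Maximal regularity of $a(1-\underline\Delta)$}\label{mr}
We now prove Theorem \ref{linear}. Since $|s|<\alpha$, both $a$ and $a^{-1}$ are multipliers on $X_0$. By Proposition \ref{elliptic}, $A:X_1\to X_0$ is therefore an isomorphism. Let $J=(-\infty,0)$ and write $[u]_X=\|u\|_{L^p(J;X)}$. We shall establish the a priori estimate
\begin{equation}\label{apriori}
[u']_{X_0}\lesssim[u'+Au]_{X_0},\qquad u\in W^{1,p}(J;X_0)\cap L^p(J;X_1).
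\end{equation}
The time exponent is taken to be $p$ so that (S1) remains valid for the norms $[\,\cdot\,]$.

\subsubsection*{The local operators}
The charts in Section \ref{spaces} depend on a parameter $\eta$. As $\eta\to0$, the metric $\rho_i^{-2}g$ on the $i$-th chart tends to the Euclidean metric in $C^\infty$, and $a/a(o_i)$ tends to $1$ in $C^\alpha$. Both limits are uniform in $i$. Using a fixed cut-off function, extend $\rho_i^{-2}g$ and $a$ from $\{|\xi|\le2\}$ to a metric $g_i$ and a function $a_i$ on $\R^d$ that equal the Euclidean metric and $a(o_i)$, respectively, for $|\xi|\ge3$. Set
\[
P_i=1-\Delta_{g_i},\qquad L_i=\rho_i^{-2}a_iP_i .
\]
Then $P_i$ and $a(o_i)^{-1}a_iP_i$ are small perturbations of $1-\Delta_{\R^d}$. We apply Theorem \ref{heat}, with time rescaled by the factor $a(o_i)\rho_i^{-2}$, and a Neumann series. This shows that we can fix $\eta$ with the following properties. The operators $P_i:H_p^{\sigma+2}\to H_p^\sigma$, $\sigma\in\{s-2,s\}$, have uniformly bounded inverses. Moreover, $\partial_t+L_i$ maps $W^{1,p}(J;H^s_p)\cap L^p(J;H^{s+2}_p)$ bijectively onto $L^p(J;H^s_p)$, and
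\begin{equation}\label{local}
[w']_{H^s_p}+\rho_i^{-2}[w]_{H^{s+2}_p}\lesssim[w'+L_iw]_{H^s_p}.
\end{equation}
From here on, all constants are independent of the charts.

For $|\xi|\le2$ we have $A=a_i(1-\rho_i^{-2}\Delta_{g_i})$. Hence
\begin{equation}\label{comm}
A\psi_i=\psi_iL_i+\rho_i^{-2}a_iQ_i,\qquad \chi_iA=L_i\chi_i+\rho_i^{-2}a_iR_i,
\end{equation}
where $Q_i=(\rho_i^2-1)\psi_i-[\Delta_{g_i},\psi_i]$ and $R_i=(\rho_i^2-1)\chi_i+[\Delta_{g_i},\chi_i]$. These are first order operators whose coefficients are uniformly bounded in $C^\infty$ and supported in $\supp\psi_i$ and $\supp\chi_i$, respectively.

Now fix $u$ as in \eqref{apriori}, and put
\[
f=u'+Au,\qquad F_i=\rho_i^{2-\delta}[\chi_if]_{H^s_p}.
\]
By (S1), $\|(F_i)\|_{\ell^p}\lesssim[f]_{X_0}$.

\subsubsection*{Step 1: Reduction to locally bounded data}
Let $w_i$ solve $w_i'+L_iw_i=\chi_if$, and let $w=\sum_i\psi_iw_i$. By \eqref{local} and (S1), this series converges in $W^{1,p}(J;X_0)\cap L^p(J;Y^{s+2}_\delta)$, and $[w']_{X_0}\lesssim[f]_{X_0}$. By \eqref{comm}, the difference $z=w-u$ satisfies
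\[
z'+Az=\sum_if_i,\qquad f_i=\rho_i^{-2}a_iQ_iw_i,
\]
with convergence in $L^p(J;X_0)$. Since $s+1>d/p$, the operator $Q_i$ maps $H^{s+2}_p$ to bounded continuous functions. Thus \eqref{local} gives $[f_i]_{L^\infty}\lesssim\rho_i^{\delta-2}F_i$. The support of $f_i$ has volume $\lesssim\rho_i^d$, and so
\begin{equation}\label{fi}
[f_i]_{L^r(dV)}\lesssim\rho_i^{d/r-2+\delta}F_i,\qquad 1<r<\infty .
\end{equation}

\subsubsection*{Step 2: An estimate in a weak norm}
The scalar product of $V$ is a Dirichlet form in $L^2(a^{-1}dV)$. It defines a self-adjoint operator $\cA\ge\inf a>0$, which acts as $a(1-\Delta)$. By the Beurling--Deny criteria \cite[Chapter 1]{Da}, $e^{-t\cA}$ is contractive on $L^r(a^{-1}dV)$ for $1\le r\le\infty$. So Theorem \ref{lamberton} applies to
\[
Sf(t)=\int_{-\infty}^te^{-(t-\tau)\cA}f(\tau)\,d\tau .
\]

Let $V^*$ be the dual of $V$ with $L^2(a^{-1}dV)$ as pivot space, and extend $\cA$ to an operator $V\to V^*$. Since $a^{-1}X_0=X_0\hookrightarrow V'$, we have $X_0\hookrightarrow V^*$. Moreover, $X_1\hookrightarrow V$, and $A$ is a restriction of $\cA$. The variation of constants formula in $V^*$ therefore gives $z=S\sum_if_i$. By the spectral theorem, $\|e^{-t\cA}\|_{V^*\to L^2}\lesssim t^{-1/2}e^{-ct}$ for some $c>0$, so $S$ is bounded from $L^p(J;V^*)$ to $L^p(J;L^2)$. Consequently $z=\sum_iSf_i$ in $L^p(J;L^2)$, and $z'=\sum_i(Sf_i)'$ in the sense of distributions.

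On the $l$-th chart, $dV\sim\rho_l^d\,d\xi$. We combine this with H\"older's inequality, the embedding $L^1(\R^d)\hookrightarrow H^{-d}_p(\R^d)$, Theorem \ref{lamberton} and \eqref{fi}. For every $1<r<\infty$ we find
\[
\rho_l^{2-\delta}[\chi_l(Sf_i)']_{H^{-d}_p}
\lesssim\rho_l^{2-\delta-d/r}[(Sf_i)']_{L^r(dV)}
\lesssim\Big(\frac{\rho_i}{\rho_l}\Big)^{d/r-(2-\delta)}F_i .
\]
This is where the range of weights enters. Since $0<2-\delta<2\le d$, there is a $\kappa>0$ such that both equations $d/r=2-\delta\pm\kappa$ have a solution $r\in(1,\infty)$. We choose the upper sign if $\rho_i\le\rho_l$ and the lower sign otherwise. Then
\[
\rho_l^{2-\delta}[\chi_lz']_{H^{-d}_p}\lesssim\sum_i\min\Big\{\frac{\rho_i}{\rho_l},\frac{\rho_l}{\rho_i}\Big\}^\kappa F_i .
\]
Each dyadic interval contains a bounded number of the $\rho_i$. The matrix on the right hand side therefore has bounded row and column sums, and by Schur's test it is bounded on $\ell^p$. In view of (S1) and $u=w-z$ we obtain
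\begin{equation}\label{weak}
[u']_{Y^{-d}_{\delta-2}}\lesssim[f]_{X_0}.
\end{equation}

\subsubsection*{Step 3: Recovering the regularity}
The function $u_i=\chi_iu+P_i^{-1}R_iu$ belongs to $W^{1,p}(J;H^s_p)\cap L^p(J;H^{s+2}_p)$. By \eqref{comm} it satisfies $L_iu_i=\chi_iAu$, so that
\[
u_i'+L_iu_i=\chi_if+P_i^{-1}R_iu'.
\]
Hence \eqref{local} yields
\[
[\chi_iu']_{H^s_p}\le[u_i']_{H^s_p}+[P_i^{-1}R_iu']_{H^s_p}
\lesssim[\chi_if]_{H^s_p}+[\psi_iu']_{H^{s-1}_p}.
\]
Multiplying by $\rho_i^{2-\delta}$ and taking $\ell^p$-norms, we get
\[
[u']_{X_0}\lesssim[f]_{X_0}+[u']_{Y^{s-1}_{\delta-2}}.
\]
As $-d<s-1<s$, (S3) bounds the last term by $\varepsilon[u']_{X_0}+C_\varepsilon[u']_{Y^{-d}_{\delta-2}}$ for every $\varepsilon>0$. We absorb the first summand and apply \eqref{weak} to the second. This proves \eqref{apriori}.

\subsubsection*{Conclusion}
The rest is standard, cf.\ \cite[Section 3.5]{PS}. Insert $u(t)=e^{\lambda t}v$ into \eqref{apriori}, where $v\in X_1$ and $\re\lambda>0$. Since $A$ is an isomorphism, we obtain
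\[
|\lambda|\,\|v\|_{X_0}+\|v\|_{X_1}\lesssim\|(\lambda+A)v\|_{X_0},
\]
and this extends to $\re\lambda\ge0$. The method of continuity, started at $\lambda=0$, shows that $\lambda+A$ is invertible for these $\lambda$. As $X_1$ is dense in $X_0$, $-A$ generates an analytic semigroup.

For $f\in C_c^\infty((0,T);X_0)$, the solution of $u'+Au=f$, $u(0)=0$, lies in $C^1([0,T];X_0)\cap C([0,T];X_1)$. Extend it by zero to $t<0$ and translate it by $T$. Then \eqref{apriori} bounds $u'$, and hence $Au$, in $L^p(0,T;X_0)$ by the norm of $f$. By density, $A$ has maximal $L^p$-regularity, and therefore maximal $L^q$-regularity for all $1<q<\infty$. \hfill$\Box$

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{nonlin}
Choose $\alpha$ as in Lemma \ref{trace}. Since $\Xtr\hookrightarrow C(\B)$, we may shrink $U$ so that $\re v>0$ on $\B$ for all $v\in U$. Let $\Phi(\zeta)=m\zeta^{(m-1)/m}$ be the principal branch on $\{\re\zeta>0\}$. By the chain rule, $v\mapsto\frac{d\Phi}{d\zeta}(v)$ is locally bounded from $U$ to the Banach algebra $C^\alpha_b$. The identity
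\[
\Phi(v_1)-\Phi(v_2)=(v_1-v_2)\int_0^1\frac{d\Phi}{d\zeta}\big(v_2+\tau(v_1-v_2)\big)\,d\tau
\]
then shows that $v\mapsto\Phi(v)$ is locally Lipschitz from $U$ to $C^\alpha_b$, and hence to $\scrL(X_0)$ by (S2). Equation \eqref{PME} takes the form in Theorem \ref{CL} with
\[
A(v)=\Phi(v)(1-\underline\Delta),\qquad f(t,v)=G(t,v)+\Phi(v)v .
\]
Both maps are locally Lipschitz. The operator $A(v_0)$ has maximal $L^q$-regularity by Theorem \ref{linear} with $a=\Phi(v_0)$. Theorem \ref{CL} now gives Theorem \ref{main}.

The solution belongs to $C([0,T];\Xtr)$. The first part of Corollary \ref{cor} thus follows from Lemma \ref{trace}, because the $\varphi_e$ with $\mu_j>\beta$ lie in $Y^\sigma_\beta$ for all $\sigma$, while the others span a complement of $Y^\sigma_\beta$ in $Y^\sigma_\beta+\scrE$. By (S2) the remainder is $O(x^\beta)$. The second part is Taylor's formula for $\zeta^{1/m}$ at $\zeta=e_0(t)=v(t)|_{\partial\B}$. \hfill$\Box$

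\section{Appendix}

\subsection{The spaces $Y^\sigma_\beta$ and $C^\alpha_b$}\label{spaces}
The manifold $(\Int\B,\hat g)$ has bounded geometry. For each small $\eta>0$ there are points $o_i$, $i\in\N$, with the following properties. The rescaled $\hat g$-normal charts
\[
\{\xi\in\R^d:|\xi|<3\}\ni\xi\mapsto\exp_{o_i}(\eta\xi)
\]
have bounded overlap. There is a partition of unity $(\chi_i)$ such that $\chi_i$ is supported in $\{|\xi|<1\}$ in the $i$-th chart, with derivatives bounded uniformly in $i$. We let $\psi_i$ be given in the $i$-th chart by one fixed function in $C_c^\infty(\{|\xi|<2\})$ that equals $1$ for $|\xi|\le1$, and we put $\rho_i=\eta\,x(o_i)$.

On the $i$-th chart, $x\sim\rho_i$ and $dV\sim\rho_i^d\,d\xi$. The number of $\rho_i$ in an interval $[2^{-l-1},2^{-l}]$ is bounded independently of $l$. Functions supported in a chart are identified with functions on $\R^d$, and $H^\sigma_p$ stands for $H^\sigma_p(\R^d)$. The space $C^\alpha_b$ consists of the functions whose $C^\alpha$-norms in these charts are uniformly bounded. None of the spaces depends on $\eta$, up to equivalence of norms.

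\begin{itemize}
\item[(S1)] We have
\[
\|u\|^p_{Y^\sigma_\beta}\sim\sum_i\rho_i^{-\beta p}\|\chi_iu\|^p_{H^\sigma_p}\sim\sum_i\rho_i^{-\beta p}\|\psi_iu\|^p_{H^\sigma_p}.
\]
If $\supp w_i\subseteq\supp\psi_i$, then $\|\sum_iw_i\|^p_{Y^\sigma_\beta}\lesssim\sum_i\rho_i^{-\beta p}\|w_i\|^p_{H^\sigma_p}$. The space $C_c^\infty(\Int\B)$ is dense in $Y^\sigma_\beta$.
\item[(S2)] $Y^\sigma_\beta\hookrightarrow x^\beta C^\alpha_b$ if $0<\alpha<\sigma-d/p$. Multiplication $C^\alpha_b\times Y^\sigma_\beta\to Y^\sigma_\beta$ is continuous if $|\sigma|<\alpha$, and so is multiplication $C^\alpha(\R^d)\times H^\sigma_p\to H^\sigma_p$.
\item[(S3)] $\|u\|_{Y^\sigma_\beta}\lesssim\|u\|^\vartheta_{Y^{\sigma_0}_{\beta_0}}\|u\|^{1-\vartheta}_{Y^{\sigma_1}_{\beta_1}}$ if $(\sigma,\beta)=\vartheta(\sigma_0,\beta_0)+(1-\vartheta)(\sigma_1,\beta_1)$ and $0<\vartheta<1$.
\item[(S4)] $\cH^{\sigma,\gamma}_p(\B)\hookrightarrow\cH_2^{\sigma',\gamma'}(\B)$ if $p\ge2$, $\sigma\ge\sigma'$ and $\gamma>\gamma'$.
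\end{itemize}
Property (S1) is the localization principle for Bessel potential spaces; see \cite[Sections 2.4.7 and 7.2]{Tr} and \cite{GS}. The other three follow from (S1), H\"older's inequality and the corresponding facts on $\R^d$. For the multipliers see \cite[Section 4.2.2]{Tr}.

\subsection{The functions $\varphi_e$}\label{asymp}
Let $e\in E_j$, $j\ge1$, and put $\mu=\mu_j+1$ and $\Lambda=\mu(\mu+n-1)+\Delta_{h(0)}$. By \eqref{D0}, $x^2\Delta(x^{\mu_j}e)=x^\mu c+O(x^{\mu+1})$ for some $c\in C^\infty(\partial\B)$. For $e''\in\ker\Lambda$,
\[
D_0\big(x^\mu(e'+e''\ln x)\big)=x^\mu\big(\Lambda e'+(2\mu+n-1)e''\big).
\]
Since $C^\infty(\partial\B)$ is the direct sum of the kernel and the range of $\Lambda$, we can choose $e'$ and $e''$, linearly in $e$, so that the right hand side equals $-x^\mu c$. Then $\Delta\varphi_e=O(x^{\mu_j}\ln x)$, and the same holds after applying $x\partial_x$ and derivatives along $\partial\B$. Hence $\Delta\varphi_e\in Y^\sigma_{\delta-2}$ for all $\sigma$. For straight cones one can take $e'=e''=0$.

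\subsection{Maximal regularity and three classical theorems}\label{classical}
Let $-A$ generate an analytic semigroup on $X_0$ with domain $X_1$. One says that $A$ has maximal $L^q$-regularity if the solution of $u'+Au=f$, $u(0)=u_0$, lies in $W^{1,q}(0,T;X_0)\cap L^q(0,T;X_1)$ whenever $f\in L^q(0,T;X_0)$ and $u_0\in(X_0,X_1)_{1-1/q,q}$. It suffices to consider $u_0=0$, and the property depends neither on $q\in(1,\infty)$ nor on $T<\infty$; see \cite{Do} and \cite[Section III.4.10]{Am}.

In the following, $J=(-\infty,0)$ and $1<p<\infty$.

\begin{theorem}[Lamberton \cite{La}]\label{lamberton}
Let $(\Omega,\nu)$ be a finite measure space and $\cA\ge c>0$ a self-adjoint operator in $L^2(\nu)$. Suppose that $e^{-t\cA}$, $t\ge0$, is contractive for the norm of $L^r(\nu)$ for all $1\le r\le\infty$. Then, for $1<r<\infty$, the function $Sf(t)=\int_{-\infty}^te^{-(t-\tau)\cA}f(\tau)\,d\tau$ satisfies
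\[
\|(Sf)'\|_{L^p(J;L^r)}\le C_{p,r}\|f\|_{L^p(J;L^r)},\qquad f\in L^p(J;L^r\cap L^2).
\]
\end{theorem}

Lamberton states this for $p=r$ and the Cauchy problem. The semigroup is exponentially stable on $L^r$ by interpolation, so the estimate holds on $\R_+$ for every $p$, see \cite{Do}. Translation and density carry it over to $J$.

\begin{theorem}\label{heat}
For $s\in\R$, the operator $\partial_t+1-\Delta_{\R^d}$ is an isomorphism from $W^{1,p}(J;H^s_p)\cap L^p(J;H^{s+2}_p)$ onto $L^p(J;H^s_p)$.
\end{theorem}

For $s=0$ this is the basic $L^p$-theorem for the heat equation \cite[Chapters 4 and 5]{Kr}. The general case follows by applying $(1-\Delta_{\R^d})^{s/2}$.

\begin{theorem}\label{cylinder}
Let $Z=\R_+\times\partial\B$ be the cylinder with the product metric $x^{-2}dx^2+h(0)$. If $\sigma\in\R$ and $b\in\R$ is not an indicial root, then
\[
D_0:x^bH^{\sigma+2}_p(Z)\to x^bH^\sigma_p(Z)
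\]
is an isomorphism.
\end{theorem}

For $\sigma=0$ this is the invertibility theorem for translation invariant elliptic operators on a cylinder, due to Kondrat'ev \cite{Ko} for $p=2$ and to Maz'ya and Plamenevski\u\i\ \cite{MP} for general $p$; see also \cite{LM}. The general case follows since $x^{-b}D_0x^b$ commutes with the powers of $1-(x\partial_x)^2-\Delta_{h(0)}$.

\end{document}
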